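\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\w}{{\rm w}}
\newcommand{\bw}{{\rm b}}
\newcommand{\ww}{{\bf w}}
\newcommand{\dimer}{\mathfrak m}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\tPsi}{\widetilde\Psi}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{The inverse spectral map for dimers with\\ noncommutative weights and magnetic flux}
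\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
George, Goncharov and Kenyon recovered generic complex weights on a minimal bipartite torus graph from their spectral data by solving linear equations. We extend this to weights in any associative ring and to any magnetic flux, and we determine exactly which weights and which spectral data occur. The spectral divisor becomes a pair of operators that commute up to the flux and a term of rank one.
\end{abstract}

\tableofcontents

\section{Introduction}

A weighted bipartite graph on a torus has a Kasteleyn matrix $K(z,w)$. Its determinant defines the spectral curve, and a column of its adjugate $Q$ vanishes at $g$ points $(p_i,q_i)$ of that curve. This \emph{spectral transform}, due to Kenyon and Okounkov \cite{KO}, underlies the cluster integrable systems of \cite{GK}. Fock \cite{Fock} inverted it with theta functions; see \cite{BCdT} for positivity and \cite{BBG} for tau functions defined by determinants of cohomology. George, Goncharov and Kenyon \cite[Theorems 3.1 and 3.10]{GGK} found a rational inverse. For generic complex weights, each entry $Q_{\bw\ww}=\sum a_m\chi^m$ of the column is, up to scale, the only solution of the equations
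\begin{equation}\label{eq:old}
\sum_m a_m\chi^m(p_i,q_i)=0,\qquad i=1,\dots,g,
\end{equation}
together with some equations at infinity. The weights are ratios of boundary values of these entries.

Two natural extensions of the model lie outside these results. The weights may fail to commute, as in the cluster varieties of Goncharov and Kontsevich \cite{GKo}. The product of the face weights may be a number $t\ne1$, the \emph{magnetic flux}, as in the cluster approach to $q$-Painlev\'e equations \cite{BGM}. In the second case $K$ has entries in a quantum torus $zw=twz$. In general there is then no determinant, no adjugate and no spectral curve.

We show that the inverse map of \cite{GGK} survives both extensions at once. For weights in a ring $R$, we replace the $g$ points by automorphisms $X,Y$ of $R^g$ and maps $\iota:R\to R^g$, $\pi:R^g\to R$ with
\begin{equation}\label{eq:adhm}
XYX^{-1}Y^{-1}=t(1+\iota\pi).
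\end{equation}
In (\ref{eq:old}) we replace the monomial $\chi^m$ by the word in $X,Y$ that follows a straight segment to $m$. Theorems~\ref{thm:main} and \ref{thm:weights} say that the resulting linear system inverts the spectral transform. Instead of genericity they have exact conditions on both sides, so for $R=\C$, $t=1$ they also cover singular, reducible and nonreduced curves and colliding points. The one condition on the weights plays the role of the requirement that the divisor avoid infinity. Theorem~\ref{thm:module} is a version with no condition on the weights. For $n\times n$ complex matrices and every $t\in\C^\times$, we deduce that the space of framed weights is birational to a $t$-deformed moduli space of instantons of rank $n$ and charge $ng$, times a space of Casimirs (Corollary~\ref{cor:bir}).

Several ingredients have precedents. Equation (\ref{eq:adhm}) defines the Ruijsenaars--Schneider phase space (see \cite{CF}), and Berest, Ramadoss and Tang \cite{BRT} used it to classify the ideals of a complex quantum torus. Our module $\tPsi$ is an analogue of the envelope of an ideal constructed by Berest and Chalykh \cite{BC}. We build it from the quiver description of perverse sheaves \cite{GMV}. Noncommutative surfaces were linked to dimers and to Painlev\'e equations in \cite{Oko,OR}, and Rains \cite{Rains} obtained birational maps from moduli of one-dimensional sheaves on such surfaces to their Hilbert schemes. Over a field and without flux, local systems on the graph were embedded into sheaves on a toric stack in \cite{STWZ,TWZ}. Theorem~\ref{thm:module} is an elementary counterpart of that embedding over any ring; for the unit triangle, compare \cite{Beau}. Our main contribution is the noncommutative spectral divisor of a Kasteleyn matrix and the reconstruction of the weights from it.

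Section~\ref{sec:background} defines the spectral data. Section~\ref{sec:main} states the results, and Section~\ref{sec:examples} gives examples. The proofs occupy Sections~\ref{sec:module}, \ref{sec:infinity} and \ref{sec:equations}. Appendix~\ref{app} proves that the moduli space of divisors is irreducible.

\section{Background}\label{sec:background}

Throughout, $R$ is a nonzero associative ring with $1$, and $t\in R$ is a central unit. Modules are left modules. A \emph{line} is a free $R$-module of rank one.

\subsection{Zig-zag paths and the Newton polygon}

Let $\Gamma=(B\sqcup W,E)$ be a bipartite graph on a torus, with contractible faces. Let $\widetilde\Gamma$ be its lift to the plane, with vertex sets $\widetilde B,\widetilde W$ and deck group $M=\Z^2$. A \emph{zig-zag path} makes the sharpest right turn at black vertices and the sharpest left turn at white ones. We assume that $\Gamma$ is \emph{minimal}: in $\widetilde\Gamma$ no zig-zag path is closed or crosses itself, and no two cross twice in the same direction.

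Fix a lift of each vertex. An edge $e=\w\bw$ then lifts to an edge from $\w$ to $\bw+m(e)$ for some $m(e)\in M$. The class of a dimer cover $\dimer$ is $[\dimer]=\sum_{e\in\dimer}m(e)$, and the \emph{Newton polygon} $N\subset M_\R$ is the convex hull of these classes. We assume that its interior $N^\circ$ is nonempty, and put $g=\#(N^\circ\cap M)$.

Number the sides $E_\rho$ of $N$ cyclically by $\rho\in\Z/r$. Let $n_\rho$ be the lattice length of $E_\rho$. Let $u_\rho:M\to\Z$ be the primitive linear function whose minimum $h_\rho$ on $N$ is attained on $E_\rho$. Put $\sigma_\rho=E_\rho\cap E_{\rho+1}$ and $\xi_\rho=(\sigma_{\rho-1}-\sigma_\rho)/n_\rho$, so that $u_{\rho+1}(\xi_\rho)>0>u_{\rho-1}(\xi_\rho)$. We use three standard facts about minimal graphs \cite{GK,Gul,IU}.
\begin{enumerate}
\item[(Z1)] The set $Z$ of zig-zag paths of $\Gamma$ is a disjoint union of sets $Z_\rho$. The set $Z_\rho$ consists of $n_\rho$ vertex-disjoint simple cycles with a common homology class $\pm\xi_\rho$.
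\item[(Z2)] Exactly one dimer cover $\dimer_\rho$ has class $\sigma_\rho$. The symmetric difference of $\dimer_{\rho-1}$ and $\dimer_\rho$ is the union of the paths in $Z_\rho$.
\item[(Z3)] $\Gamma$ has $2\operatorname{Area}(N)=2g+|Z|-2$ faces.
\end{enumerate}

\subsection{The discrete Abel map}

Number the lifts $\alpha_{\rho,k}$, $k\in\Z$, of the paths in $Z_\rho$ from left to right. For a vertex or face $x$ of $\widetilde\Gamma$, put $\lambda_\rho(x)=k$ if $x$ lies on $\alpha_{\rho,k}$, and $\lambda_\rho(x)=k+\frac12$ if $x$ lies strictly between $\alpha_{\rho,k}$ and $\alpha_{\rho,k+1}$. For black vertices, faces and white vertices define $d(x)\in\Z^r$ by
\[
d_\rho(\bw)=\lceil\lambda_\rho(\bw)\rceil,\qquad d_\rho(f)=\lceil\lambda_\rho(f)\rceil,\qquad d_\rho(\w)=\lfloor\lambda_\rho(\w)\rfloor+1 .
\]
Up to sign, this is a form of Fock's discrete Abel map. We fix a white vertex $\ww$ and normalize the numbering by $d_\rho(\ww)=n_\rho(h_\rho+1)$. We write $e_\rho$ for the basis vectors of $\Z^r$, and $|d|=\sum d_\rho$.

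\begin{lemma}\label{lem:levels}
\begin{enumerate}
\item[(a)] Every edge $\w\bw$ of $\widetilde\Gamma$ has $\lambda_\rho(\bw)\ge\lambda_\rho(\w)$. Equality holds exactly when the edge lies on some $\alpha_{\rho,k}$ or neither of its ends does. In particular it holds on $\dimer_{\rho-1}$ and on $\dimer_\rho$.
\item[(b)] $\lambda_\rho(x+m)=\lambda_\rho(x)+n_\rho u_\rho(m)$.
\item[(c)] Suppose that $\alpha_{\rho,k}$ turns around a corner of the face $f$. Then $d(f)=d(\bw)+e_\rho$ if the corner is at a black vertex $\bw$, and $d(f)=d(\w)-e_\rho$ if it is at a white vertex $\w$. Hence $|d(\w)|=|d(f)|+1=|d(\bw)|+2$ for all $\w,f,\bw$.
\end{enumerate}
\end{lemma}

\begin{proof}
The remaining edges at a black vertex of $\alpha_{\rho,k}$ leave to its left, and those at a white vertex leave to its right. With (Z2), this gives (a) and (c). By (Z1), translation by $m$ shifts $\lambda_\rho$ by $\pm n_\rho u_\rho(m)$, with a fixed sign. So the sum of $\lambda_\rho(\bw+m(e))-\lambda_\rho(\w)$ over a dimer cover $\dimer$ is a constant plus $\pm n_\rho u_\rho([\dimer])$. By (a) it is smallest for $\dimer_\rho$, so the sign is $+$.
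\end{proof}

\subsection{The Kasteleyn matrix}

Let $A=\bigoplus_{m\in M}R\chi^m$, where $\chi^{(i,j)}=z^iw^j$, the variables commute with $R$, and $zw=twz$. Put $x_\rho=\chi^{\xi_\rho}$. A \emph{weight} is a function $wt:E\to R^\times$; Kasteleyn signs are absorbed into it. Gauge transformations act by $wt(e)\mapsto c(\w)\,wt(e)\,c(\bw)^{-1}$ with $c:B\sqcup W\to R^\times$. The \emph{Kasteleyn operator} is the $A$-linear map
\[
K:A^W\to A^B,\qquad K[\w]=\sum_{e=\w\bw}wt(e)\chi^{m(e)}[\bw].
\]
Writing $[{\rm v}+m]=\chi^m[{\rm v}]$, we view $A^W$ and $A^B$ as the free $R$-modules on $\widetilde W$ and $\widetilde B$. Then $K[\w]=\sum_{e=\w\bw}K(e)[\bw]$ for all $\w\in\widetilde W$, where $K(e)$ is the weight of the edge times a power of $t$. For commutative $R$, the product of the face weights over a fundamental domain is $t^{\pm1}$.

We attach to $K$ two $A$-modules, each with $r$ decreasing filtrations indexed by $k\in\Z$:
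\begin{align*}
\cL_K&=A^B/K(A^W),& (\cL_K)^\rho_k&=\operatorname{span}_R\{[\bw]:\lambda_\rho(\bw)\ge k\},\\
\cI_K&=A^B/K(A^{W\setminus\{\ww\}}),& (\cI_K)^\rho_k&=\operatorname{span}_R\{[\bw]:\lambda_\rho(\bw)\ge n_\rho k\}.
\end{align*}
Let $P_K\in\cI_K$ be the class of $K[\ww]$, so that $\cL_K=\cI_K/AP_K$. For any filtration, $\gr^\rho_k$ is the quotient of step $k$ by step $k+1$.

For each $\rho$, write $K=K_0+K_1$, where $K_0$ contains the edges of $\dimer_\rho$. Put
\begin{equation}\label{eq:green}
T_\rho=-K_1K_0^{-1},\qquad G_\rho=\sum_{i\ge0}K_0^{-1}T_\rho^{\,i}:\ A^B\to R^{\widetilde W}.
\end{equation}
The sum is finite at each white vertex, by Lemma~\ref{lem:green}.

\begin{definition}\label{def:transverse}
A weight is \emph{transverse} if, for each $\rho$, the matrix
\[
\Bigl(\bigl(G_\rho[\bw_k]-G_{\rho-1}[\bw_k]\bigr)(\ww+i\xi_\rho)\Bigr)_{0\le k,i<n_\rho}
\]
is invertible over $R$. Here $\bw_k$ is any black vertex on $\alpha_{\rho,\,n_\rho h_\rho+k}$.
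\end{definition}

By Lemma~\ref{lem:IK}, this depends neither on the $\bw_k$ nor on the gauge.

\subsection{Spectral divisors}\label{sec:divisors}

Let $U=M_\R\setminus M$. Call $\zeta\in U$ \emph{generic} if it lies on no straight line through two lattice points. Fix a small generic $\zeta_0$ with negative coordinates. A \emph{marked local system} is a local system $\Psi$ of $R$-modules on $U$, together with lines $\Phi_m$ and maps
\[
\iota_m:\Phi_m\to\Psi_{m+\zeta_0},\qquad \pi_m:\Psi_{m+\zeta_0}\to\Phi_m\qquad(m\in M),
\]
such that the clockwise monodromy around $m$ is $1+\iota_m\pi_m$. It is \emph{equivariant} if $z$ and $w$ act on these data, covering the two unit translations, with $zw=twz$.

An equivariant marked local system is the same as a tuple $S=(\Psi,\Phi,X,Y,\iota,\pi)$, where $\Psi$ is an $R$-module, $\Phi$ is a line, $X,Y\in\operatorname{Aut}\Psi$, $\iota:\Phi\to\Psi$, $\pi:\Psi\to\Phi$, and (\ref{eq:adhm}) holds. To see this, write the fibre at $m+\zeta_0$ as $\chi^m\otimes\Psi$, and write $\Phi_m=\chi^m\otimes\Phi$. Transport one unit left or down has the form
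\[
\chi^mz\otimes\psi\mapsto\chi^m\otimes X\psi,\qquad \chi^mw\otimes\psi\mapsto\chi^m\otimes Y\psi .
\]
The space $U$ retracts onto this grid, and the clockwise monodromy around $0$ is $t^{-1}XYX^{-1}Y^{-1}$.

\paragraph{Evaluation of polynomials.}
Let $\zeta$ be generic. Consider the path that starts at $m+\zeta_0$, turns counterclockwise around $m$ until it meets the ray from $m$ through $\zeta$, and then goes straight to $\zeta$. Transporting $\iota_m,\pi_m$ along it gives maps $\iota_{m,\zeta},\pi_{m,\zeta}$. Define
\[
\ev_\zeta=\sum_m\iota_{m,\zeta}:\ A\otimes_R\Phi=\bigoplus_m\Phi_m\longrightarrow\Psi_\zeta .
\]
If we identify $\Psi_\zeta$ with $\Psi$ along a fixed path, then
\begin{equation}\label{eq:words}
\ev_\zeta(\chi^m\otimes a)=\chi^m_\zeta(X,Y)\,\iota(a).
\end{equation}
Here $\chi^m_\zeta$ is the word in two letters and their inverses that spells the grid path homotopic to $\zeta_0\to\zeta\to m+\zeta_0$. It is scaled by the power of $t$ for which $\chi^m_\zeta(z,w)=\chi^m$.

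\paragraph{The ideal of $S$.}
The clockwise loops along the above paths freely generate $\pi_1(U,\zeta)$. Let the $m$-th loop act on $\bigoplus\Phi_m$ by $a\mapsto a+\pi_{m,\zeta}\ev_\zeta(a)$. This map is invertible, since $1+\iota\pi$ is invertible and hence so is $\mu=1+\pi\iota$. We obtain a marked local system $\tPsi$, with the same lines, and a morphism $\ev:\tPsi\to\Psi$.

Let $\Psi'\to\Psi$ be any morphism of marked local systems that is the identity on the lines. There is exactly one such morphism $\tPsi\to\Psi'$, namely $\sum\iota'_{m,\zeta}$. By this universal property $\tPsi$ does not depend on $\zeta$, it is equivariant, and $\tPsi_\zeta=\bigoplus\Phi_m$ at \emph{every} generic $\zeta$. The kernel of $\ev$ has trivial monodromy. Its global sections form an $A$-module $\cI_S$.

Let $V\subset M_\R$ be open and convex, and let $\zeta\in V$ be generic. The submodule $\bigoplus_{m\in V}\Phi_m$ of $\tPsi_\zeta$ is invariant under $\pi_1(V\setminus M,\zeta)$. It defines the smallest local subsystem $\tPsi(V)$ on $V\setminus M$ that contains the lines $\Phi_m$, $m\in V$, so it is independent of $\zeta$. The quotient $\tPsi/\tPsi(V)$ is constant on $V\setminus M$. Put
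\[
\cI_S(V)=\cI_S\cap\tPsi(V),\qquad (\cI_S)^\rho_k=\cI_S(\{u_\rho>k-1\}).
\]

\begin{definition}
$S$ is a \emph{spectral divisor} if $\ev:\tPsi(N^\circ)\to\Psi$ is an isomorphism on $N^\circ\setminus M$. In particular $\Psi\cong R^g$.
\end{definition}

Let $S$ be a spectral divisor. If $V$ contains a lattice translate of $N^\circ$, then $\tPsi(V)\to\Psi$ is onto. Thus, for generic $\zeta\in V$,
\begin{equation}\label{eq:quot}
\cI_S/\cI_S(V)=\tPsi_\zeta/\tPsi(V)_\zeta=\bigoplus_{m\notin V}\Phi_m .
\end{equation}
Taking $V=\{u_\rho>k\}$ gives
\begin{equation}\label{eq:gr}
\gr^\rho_k\cI_S\cong\bigoplus_{u_\rho(m)=k}\Phi_m .
\end{equation}
To normalize (\ref{eq:gr}), fix an arc around $0$ from $\zeta_0$ into $\{u_\rho>0\}$, and carry each $\Phi_m$ into $V$ along a translate of this arc. This changes the $m$-th coordinate by a power of $\mu$, which counts the extra turns around $m$. It makes $\bigoplus_k\gr^\rho_k\cI_S\cong A\otimes_R\Phi$ independent of $\zeta$ and $A$-linear. We call the class of $a\in(\cI_S)^\rho_k$ in (\ref{eq:gr}) its \emph{edge polynomial} $\ini^\rho_k a$.

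\subsection{Spectral data}\label{sec:data}

As in \cite{GGK}, there are two kinds of spectral data.

\begin{definition}
A \emph{divisor spectral datum} is a triple $(S,P,\nu)$, where
\begin{enumerate}
\item $S$ is a spectral divisor;
\item $P\in\bigcap_\rho(\cI_S)^\rho_{h_\rho}$, and for every $\rho$ the component of $\ini^\rho_{h_\rho}P$ at $\sigma_\rho$ is a basis of $\Phi_{\sigma_\rho}$;
\item $\nu$ consists of flags of $R[x_\rho^{\pm1}]$-submodules, with lines as successive quotients,
\[
\gr^\rho_{h_\rho}\cI_S=\nu^\rho_0\supset\nu^\rho_1\supset\dots\supset\nu^\rho_{n_\rho}=R[x_\rho^{\pm1}]\ini^\rho_{h_\rho}P .
\]
\end{enumerate}
An isomorphism of data is an isomorphism of divisors that preserves $\nu$, and preserves $P$ up to a unit of $R$.
\end{definition}

One should think of $P$ as the equation of a curve through $S$ with Newton polygon $N$, and of $\nu$ as an ordering of its points at infinity. When $\Phi=R$, a factorization
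\begin{equation}\label{eq:casimirs}
\ini^\rho_{h_\rho}P=c_\rho(x_\rho-C_{\rho,n_\rho})\cdots(x_\rho-C_{\rho,1})\chi^{\sigma_\rho},\qquad c_\rho,\,C_{\rho,i}\in R^\times,
\end{equation}
gives such a flag, with $\nu^\rho_i$ generated by $(x_\rho-C_{\rho,i})\cdots(x_\rho-C_{\rho,1})\chi^{\sigma_\rho}$. We call the $C_{\rho,i}$ \emph{Casimirs}. Over a field every flag has this form. In general we put $\nu^\rho_{k,i}=\chi^m\nu^\rho_i\subset\gr^\rho_k\cI_S$, for any $m$ with $u_\rho(m)=k-h_\rho$.

\begin{definition}
A \emph{spectral module} is an $A$-module $\cL$ with $r$ exhaustive decreasing filtrations by $R$-submodules $\cL^\rho_k$, such that $\chi^m\cL^\rho_k=\cL^\rho_{k+n_\rho u_\rho(m)}$ and each $\gr^\rho_k\cL$ is a line. For $d\in\Z^r$, let $H^0(d)$ and $H^1(d)$ be the kernel and cokernel of
\[
\cL\longrightarrow\bigoplus_\rho\cL/\cL^\rho_{d_\rho}.
\]
We call $\cL$ \emph{nonspecial} if $H^0(d(f))=H^1(d(f))=0$ for every face $f$.
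\end{definition}

For $\alpha=\alpha_{\rho,k}$ we write $\gr_\alpha=\gr^\rho_k\cL$. The snake lemma gives
\begin{equation}\label{eq:les}
0\to H^0(d+e_\rho)\to H^0(d)\to\gr^\rho_{d_\rho}\cL\to H^1(d+e_\rho)\to H^1(d)\to0 .
\end{equation}
A divisor spectral datum defines $\cL=\cI_S/AP$. For $0\le i\le n_\rho$, let $\cL^\rho_{n_\rho k+i}$ be the image of the set of $a\in(\cI_S)^\rho_k$ with $\ini^\rho_ka\in\nu^\rho_{k,i}$. This is a spectral module, as we check at the start of Section~\ref{sec:equations}. We call the datum \emph{nonspecial} if $\cL$ is.

\section{The main theorem}\label{sec:main}

We say that a weight \emph{has spectral datum} $(S,P,\nu)$ if there is an isomorphism of filtered $A$-modules $\cI_K\cong\cI_S$ that takes $P_K$ to a unit multiple of $P$ and induces an isomorphism of spectral modules. Let $Q_\bw\in\cI_S$ be the image of $[\bw]$. The $Q_\bw$ replace the $\ww$-column of the adjugate matrix. The linear system $\mathbb V_\bw$ in the theorem is defined in Section~\ref{sec:system}.

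\begin{theorem}\label{thm:main}
Let $\Gamma$ be minimal, let $R$ be any ring, and let $t$ be any central unit.
\begin{enumerate}
\item A weight has a divisor spectral datum if and only if it is transverse, and the datum is unique up to isomorphism. This gives a bijection from gauge classes of transverse weights onto isomorphism classes of nonspecial divisor spectral data.
\item For such a weight, and a black vertex $\bw$ of degree at least $3$, the solutions of $\mathbb V_\bw$ form a line with basis $Q_\bw$. For a vertex of degree $2$ the same holds modulo $AP$.
\end{enumerate}
\end{theorem}

\subsection{The system \texorpdfstring{$\mathbb V_\bw$}{Vb}}\label{sec:system}

Put $k_\rho=\lfloor\lambda_\rho(\bw)/n_\rho\rfloor$ and $i_\rho=d_\rho(\bw)-n_\rho k_\rho$, so that $0\le i_\rho\le n_\rho$. The \emph{small polygon} is the open polygon
\[
N_\bw=\{u_\rho>k_\rho-1\text{ for all }\rho\}.
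\]
It is nonempty by Proposition~\ref{prop:exist}. Choose a generic $\zeta\in N_\bw$. The unknown is $a=\sum_{m\in N_\bw\cap M}\chi^m\otimes a_m\in\tPsi_\zeta$, with $a_m\in\Phi$. The equations are of two types.
\begin{enumerate}
\item The $g$ equations
\[
\sum_{m\in N_\bw\cap M}\chi^m_\zeta(X,Y)\,\iota(a_m)=0 .
\]
Their solutions form the module $\cI_S(N_\bw)=\bigcap_\rho(\cI_S)^\rho_{k_\rho}$.
\item For each $\rho$, the $i_\rho$ equations $\ini^\rho_{k_\rho}a\in\nu^\rho_{k_\rho,i_\rho}$. In the case (\ref{eq:casimirs}), they say that the edge polynomial, shifted by a monomial, is right divisible by $(x_\rho-C_{\rho,i_\rho})\cdots(x_\rho-C_{\rho,1})\chi^{\sigma_\rho}$.
\end{enumerate}
If $u_\rho(\zeta)>k_\rho$, the edge polynomial consists of the terms with $u_\rho(m)=k_\rho$, normalized as in (\ref{eq:gr}). Otherwise one first transports $a$ to a base point with $u_\rho>k_\rho$.

\subsection{Reconstructing the weights}

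A solution of $\mathbb V_\bw$ maps to $H^0(d(\bw))\subset\cL$. So it has a class in the line $\gr_\alpha$ for every zig-zag path $\alpha$ through $\bw$. We call the solution \emph{good} if each of these classes is a basis. In the case (\ref{eq:casimirs}), the class is the remainder at the next step of the division.

Recall that $R$ is \emph{stably finite} if every surjection $R^k\to R^k$ is bijective. Commutative rings, skew fields and matrix rings over them are stably finite.

\begin{theorem}\label{thm:weights}
\begin{enumerate}
\item For a nonspecial datum, every $\mathbb V_\bw$, $\bw\in B$, has a good solution ${\rm V}_\bw$. Put ${\rm V}_{\bw+m}=\chi^m{\rm V}_\bw$. The corresponding gauge class of weights is determined by
\begin{equation}\label{eq:wedge}
K(e)\,{\rm V}_\bw+K(e')\,{\rm V}_{\bw'}=0\quad\text{in }\gr_\alpha,
\end{equation}
for all pairs of consecutive edges $e=\w\bw$, $e'=\w\bw'$ of a zig-zag path $\alpha$.
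\item If $R$ is stably finite and every $\mathbb V_\bw$ has a good solution, then the datum is nonspecial.
\end{enumerate}
\end{theorem}

So over a stably finite ring, (\ref{eq:wedge}) is correct whenever it defines units. Weights that are not transverse are covered by the second kind of spectral data.

\begin{theorem}\label{thm:module}
The map $wt\mapsto\cL_K$ is a bijection from gauge classes of all weights onto isomorphism classes of nonspecial spectral modules. For such a module each $H^0(d(\bw))$ is a line. The inverse map is given by (\ref{eq:wedge}), with ${\rm V}_\bw$ a basis of this line.
\end{theorem}

\subsection{Matrix weights}

For $t\in\C^\times$, let $\cN_t(k,n)$ be the quotient by $\GL_k(\C)$ of the space of $X,Y\in\operatorname{End}\C^k$, $\iota:\C^n\to\C^k$, $\pi':\C^k\to\C^n$ such that
\[
XY-tYX=\iota\pi'
\]
and the image of $\iota$ generates $\C^k$ under $X,Y$. For $t=1$ this is the moduli space of framed torsion-free sheaves of rank $n$ and charge $k$ on $\mathbb P^2$ \cite[Chapter 2]{Nak}. By Morita equivalence, spectral divisors over $R=\Mat_n(\C)$ with a basis of $\Phi$ form an open subset of $\cN_t(ng,n)$, via $\pi'=t\pi YX$.

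\begin{corollary}\label{cor:bir}
Let $n\ge1$ and $t\in\C^\times$. Let $\mathcal X$ be the space of $\GL_n(\C)$-valued weights modulo the gauge transformations that are trivial at $\ww$. The divisor and the Casimirs give a birational map
\[
\mathcal X\dashrightarrow\cN_t(ng,n)\times\GL_n(\C)^{|Z|-1}.
\]
\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{Scalar weights}

Let $R=\C$ and $t=1$. The vector $\iota(1)$ is cyclic, so $\pi=0$ \cite[Chapter 2]{Nak}. Thus $X$ and $Y$ commute, $S$ is a subscheme of $(\C^\times)^2$ of length $g$, and $\cI_S\subset A$ is its ideal.

Away from $S$, the Fitting ideal of $\cL$ is generated both by $P$ and by $\det K$. These polynomials have the same Newton polygon, so they are proportional. Since $\sum_\bw K_{\w\bw}Q_\bw$ is proportional to $\delta_{\w\ww}P$, the $Q_\bw$ are proportional to the entries $Q_{\bw\ww}$ of the adjugate. For reduced $S$ and distinct Casimirs, $\mathbb V_\bw$ consists of (\ref{eq:old}) and the vanishing of edge polynomials at Casimirs. This is the theorem of \cite{GGK}.

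For arbitrary $t$, take $v=\iota(1)=(1,\dots,1)^{\top}$ and the Ruijsenaars--Schneider matrices
\[
X=\operatorname{diag}(p_1,\dots,p_g),\qquad Y_{kk}=q_k,\qquad Y_{ik}=\frac{(1-t)p_kq_k}{p_i-tp_k}\quad(i\ne k).
\]
The image of $XY-tYX$ lies in $\C v$. By Proposition~\ref{prop:irr} and a dimension count, these points are dense in $\cN_t(g,1)$. So for every flux, generic weights are rational functions of $g$ unordered pairs $(p_i,q_i)$ and the Casimirs.

For instance, in the genus two example of \cite[Section 4.1]{GGK}, one small polygon has lattice points $(0,0),(0,1),(-1,0)$. After rescaling the unknowns, its system becomes $a_0v+a_1Yv+a_2X^{-1}v=0$.

\subsection{The square lattice over any ring}

Take the square lattice with two black and two white vertices, so that $N$ has vertices $(\pm1,0)$, $(0,\pm1)$ and $g=1$. We may assume that $\Psi=\Phi=R$ and $\iota=\mathrm{id}$. Then $X,Y$ are right multiplication by arbitrary units $p,q$.

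Let $\widetilde X,\widetilde Y$ be the corresponding operators on $\tPsi_{\zeta_0}$; they act on $\cI_S$ as $z,w$. Let $\delta=1\in\Phi_0$. The element $(\widetilde X\widetilde Y-t\widetilde Y\widetilde X)\delta$ is a multiple of $\delta$, and applying $\ev$ shows that it equals $(qp-tpq)\delta$.

The small polygons have lattice points $\{0,(-1,0)\}$ and $\{0,(0,1)\}$, and there are no equations of type 2. The solutions are
\[
{\rm V}_{\bw_1}=\delta-p\widetilde X^{-1}\delta,\qquad {\rm V}_{\bw_2}=\widetilde Y\delta-q\delta .
\]
The commutation relation gives $(1-tpz^{-1}){\rm V}_{\bw_2}=(w-q){\rm V}_{\bw_1}$. Write $P=a\widetilde X\delta+a'\widetilde X^{-1}\delta+c\widetilde Y\delta+c'\widetilde Y^{-1}\delta+a_0\delta$, where $a_0$ is fixed by $\ev P=0$. Expanding $P$ in the ${\rm V}_{\bw_i}$, we find
\[
K=\begin{pmatrix}az-a'p^{-1}&c-c'q^{-1}w^{-1}\\ q-w&1-tpz^{-1}\end{pmatrix}.
\]

\section{The spectral module}\label{sec:module}

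In this section we prove Theorem~\ref{thm:module}. For a given $\rho$, orient the edges of $\dimer_\rho$ from black to white, and all other edges from white to black. The terms of (\ref{eq:green}) are sums over directed paths. By Lemma~\ref{lem:levels}, $\lambda_\rho$ and $\lambda_{\rho+1}$ never decrease along these paths.

\begin{lemma}\label{lem:green}
For $x\in A^B$, the minimum of $\lambda_\rho+\lambda_{\rho+1}$ on the support of $T_\rho^{\,i}x$ tends to infinity with $i$. Hence $G_\rho$ is well defined, $G_\rho K=\mathrm{id}$ and $KG_\rho=\mathrm{id}$. Moreover $x\equiv T_\rho^{\,i}x$ modulo $K(A^W)$.
\end{lemma}

\begin{proof}
Switching $\dimer_\rho$ along a simple directed cycle of class $c$ in $\Gamma$ gives another dimer cover, of class $\sigma_\rho+c$. By (Z2), $c$ is a nonzero element of $N-\sigma_\rho$, so $(u_\rho+u_{\rho+1})(c)\ge1$. A long directed path in $\Gamma$ decomposes into many simple cycles and a path of bounded length. This proves the first claim. The others follow from $K=(1-T_\rho)K_0$.
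\end{proof}

It follows that $G_\rho-G_{\rho-1}$ is defined on $\cL_K$. For $\w\in\widetilde W$ put $j^\w_\rho(y)=(G_\rho y-G_{\rho-1}y)(\w)$. The sum over $\rho$ telescopes, and neither operator decreases $\lambda_\rho$. Therefore
\begin{equation}\label{eq:residue}
\sum_\rho j^\w_\rho=0,\qquad j^\w_\rho=0\ \text{ on }(\cL_K)^\rho_{d_\rho(\w)} .
\end{equation}
The first identity serves as a residue theorem.

\begin{lemma}\label{lem:gr}
$\cL_K$ is a spectral module, and $[\bw]\in H^0(d(\bw))$. If $\bw$ and $\w$ lie on $\alpha=\alpha_{\rho,k}$, then $[\bw]$ is a basis of $\gr_\alpha$, and $j^\w_\rho:\gr_\alpha\to R$ is bijective.
\end{lemma}

\begin{proof}
The covers $\dimer_{\rho-1}$ and $\dimer_\rho$ agree off the paths of $Z_\rho$. A simple directed cycle in $\Gamma$ that avoids these paths would have a class $c\ne0$ with both $\sigma_{\rho-1}+c$ and $\sigma_\rho+c$ in $E_\rho$. This is impossible. So a directed path spends a bounded time at any half-integer value of $\lambda_\rho$. Since $[\bw]=T_\rho^{\,i}[\bw]$ in $\cL_K$, we get $[\bw]\in(\cL_K)^\rho_{d_\rho(\bw)}$.

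Thus $\gr_\alpha$ is generated by the black vertices on $\alpha$. The relations at the white vertices of $\alpha$ make these unit multiples of each other. Let $e=\w\bw'$ be the edge of $\dimer_\rho$ at $\w$. A directed path from $\bw'$ to $\w$ must stay on $\alpha$, and $\dimer_\rho$, $\dimer_{\rho-1}$ orient $\alpha$ in opposite ways. So $j^\w_\rho[\bw']=K(e)^{-1}$ is a unit, which proves the remaining claims.
\end{proof}

\begin{lemma}\label{lem:H1}
Let $\cL$ be a spectral module. Suppose that $H^0(d(\bw))\to\gr_\alpha$ is onto whenever $\bw\in\widetilde B$ lies on $\alpha$. Then $H^1(d(f))=0$ for every face $f$.
\end{lemma}

\begin{proof}
Choose a sequence $f=f_0,f_1,\dots$ that visits all faces of $\widetilde\Gamma$, such that $f_i$ and $f_{i+1}$ share a black vertex $\bw_i$. Let $D_i$ be the coordinatewise minimum of $d(f),d(\bw_0),\dots,d(\bw_{i-1})$. Then $D_i\le d(f_i)$, and $d(\bw_i)=d(f_i)-e_\rho$ for some path $\alpha=\alpha_{\rho,k}$ through $\bw_i$.

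So either $D_{i+1}=D_i$, or $D_{i+1}=D_i-e_\rho$ and its $\rho$-th coordinate is $k$. In the second case $H^0(D_{i+1})\supset H^0(d(\bw_i))$ maps onto $\gr_\alpha$. By (\ref{eq:les}), all the maps $H^1(D_i)\to H^1(D_{i+1})$ are injective. But every coordinate of $D_i$ tends to $-\infty$ and the filtrations are exhaustive, so every class eventually maps to zero.
\end{proof}

\begin{proposition}\label{prop:nonspecial}
$\cL_K$ is nonspecial for every weight.
\end{proposition}

\begin{proof}
The last two lemmas give $H^1(d(f))=0$. Let $y\in H^0(d(f))$, and let $\w$ be a white vertex of $f$, with $d(\w)=d(f)+e_\rho$. By (\ref{eq:residue}), $j^\w_\tau(y)=0$ for $\tau\ne\rho$, and so also for $\tau=\rho$. By Lemma~\ref{lem:gr}, $y\in H^0(d(\w))$. Hence $y\in H^0(d(f'))$ for all faces $f'$ at $\w$.

Continuing in this way, we find that all $j^\w_\rho(y)$ vanish. So if $x\in A^B$ represents $y$, then $G_\rho x$ does not depend on $\rho$. Every $\lambda_\rho$ is bounded below on its support, which is therefore finite. Now $x=KG_\rho x$ shows that $y=0$.
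\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
Let $\cL$ be nonspecial. By (\ref{eq:les}) and Lemma~\ref{lem:levels}(c), $H^0(d(\bw))\to\gr_\alpha$ is bijective for each $\alpha$ through $\bw$. For $\cL=\cL_K$, the element $[\bw]$ is thus a basis of $H^0(d(\bw))$, and these elements satisfy (\ref{eq:wedge}). Those equations determine the weights at each white vertex up to a common left factor. Changing the bases is a gauge transformation at the black vertices. This proves injectivity.

For surjectivity, choose bases ${\rm V}_\bw$ of $H^0(d(\bw))$ for $\bw\in B$, and put ${\rm V}_{\bw+m}=\chi^m{\rm V}_\bw$. Let $\w\in W$ have edges $e_i=\w\bw_i$ in $\widetilde\Gamma$, $1\le i\le l$, in cyclic order. Put $K(e_1)=1$, and define units $K(e_2),\dots,K(e_l)$ by imposing (\ref{eq:wedge}) at the corners $(e_i,e_{i+1})$ with $i<l$.

Let $f$ be the face at the remaining corner. By Lemma~\ref{lem:levels}, $d_\rho(\bw_i)\ge d_\rho(\w)$ unless $e_i$ lies on some $\alpha_{\rho,k}$, in which case $d_\rho(\bw_i)=d_\rho(\w)-1$. So the imposed equations give $\sum K(e_i){\rm V}_{\bw_i}\in H^0(d(f))=0$.

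We obtain a weight and a filtered map $\cL_K\to\cL$, $[\bw]\mapsto{\rm V}_\bw$. It is bijective on each $\gr^\rho_k$, and hence on each quotient by a step of a filtration. Both modules are nonspecial, so both are identified with the sum of their quotients by the steps $d_\rho(f)$. Thus the map is bijective, and it matches the filtrations.
\end{proof}

\section{Behaviour of filtered modules at infinity}\label{sec:infinity}

In this section a \emph{filtered module} is an $A$-module $\cI$ with exhaustive decreasing filtrations by $R$-submodules $\cI^\rho_k$, such that $\chi^m\cI^\rho_k=\cI^\rho_{k+u_\rho(m)}$. Both $\cI_K$ and $\cI_S$ are examples.

We call $\cI$ \emph{polygonal} if each $\gr^\rho_k\cI$ is a direct sum of lines $\Phi^\rho_m$, over the $m\in M$ with $u_\rho(m)=k$, with the following property. For $\tau=\rho\pm1$ and every $l$, the image of $\cI^\rho_k\cap\cI^\tau_l$ is the sum of the $\Phi^\rho_m$ with $u_\tau(m)\ge l$. The lines are then determined by the filtrations.

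For $k\in\Z^r$ put
\[
\cH(k)=\Bigl\{(y_\rho)\in\bigoplus_\rho\cI/\cI^\rho_{k_\rho}\ :\ y_\rho\equiv y_{\rho+1}\bmod \cI^\rho_{k_\rho}+\cI^{\rho+1}_{k_{\rho+1}}\text{ for all }\rho\Bigr\}.
\]
There are natural maps $\cI\to\cH(k')\to\cH(k)$ for $k'\ge k$. Let $h^+=(h_\rho+1)_\rho$. We call $\cI$ \emph{regular} if $\cI\to\cH(h^+)$ is bijective.

\subsection{Recovering the divisor}

\begin{proposition}\label{prop:divisor}
The construction $S\mapsto\cI_S$ is an equivalence between the groupoids of spectral divisors and of regular polygonal filtered modules.
\end{proposition}

\begin{proof}
In Steps 1--4, $\cI$ is a polygonal module.

\emph{Step 1: one step in $k$.} Consider the lattice points $m$ with $u_\rho(m)=k_\rho$, and the two inequalities $u_{\rho\pm1}(m)\ge k_{\rho\pm1}$. The kernel of $\cH(k+e_\rho)\to\cH(k)$ is the sum of the $\Phi^\rho_m$ over the $m$ that satisfy both. The map is onto if each $m$ satisfies at least one.

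Indeed, $\cH(k)$ is the kernel of a two-term complex. The complex for $k+e_\rho$ maps onto the one for $k$, with kernel
\[
\gr^\rho_{k_\rho}\cI\longrightarrow\bigoplus_{\tau=\rho\pm1}\ \bigoplus_{u_\tau(m)<k_\tau}\Phi^\rho_m ,
\]
and the claim follows from the snake lemma.

\emph{Step 2: a marked local system.} For $\zeta\in M_\R$ put $k(\zeta)=(\lceil u_\rho(\zeta)\rceil)_\rho$ and $\cH_\zeta=\cH(k(\zeta))$. For $\zeta'$ near $\zeta$, one obtains $k(\zeta')$ from $k(\zeta)$ by adding $1$ to the coordinates with $u_\rho(\zeta)\in\Z$ and $u_\rho(\zeta')>u_\rho(\zeta)$. We add them one at a time.

Suppose $\zeta\notin M$. A lattice point $m$ with $u_\rho(m)=u_\rho(\zeta)$ has $u_\tau(m)>u_\tau(\zeta)$ for one $\tau=\rho\pm1$, and $u_\tau(m)<u_\tau(\zeta)$ for the other. So at each step it satisfies exactly one inequality, and $\cH_{\zeta'}\to\cH_\zeta$ is bijective. These maps make $\cH$ a local system on $U$.

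Suppose $\zeta=m\in M$ and $\zeta'\ne m$. The coordinates to be raised form a nonempty proper cyclic interval. Start with any $\rho$ in it, and then always raise a neighbour of those already raised. The first step is onto with kernel $\Phi^\rho_m$. In each later step exactly one neighbour has been raised, so the step is bijective. Thus $\cH_{\zeta'}\to\cH_m$ is onto, and its kernel $\Phi_m$ is a line. For each $\rho$ in the interval, the $\rho$-th component maps $\Phi_m$ bijectively to $\Phi^\rho_m$.

The monodromy around $m$ is trivial modulo $\Phi_m$. So it equals $1+\iota_m\pi_m$ for a unique $\pi_m$, where $\iota_m$ is the inclusion. Hence $\cH$ is an equivariant marked local system. The image of $\cI$ consists of flat sections, so every $\pi_m$ vanishes on it.

\emph{Step 3: a basis.} Let $\zeta$ be generic, and let $\Phi_m(\zeta)\subset\cH_\zeta$ be the straight transport of $\Phi_m$. Let $\Omega=\{u_\rho\ge c_\rho\text{ for all }\rho\}$ be a polygon with $r$ sides of positive length and with $\zeta$ in its interior. We claim that
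\begin{equation}\label{eq:morse}
0\to\bigoplus_{m\in\Omega\cap M}\Phi_m(\zeta)\to\cH_\zeta\to\cH(\lceil c\rceil)\to0
\end{equation}
is exact. Consider $\Omega_\theta=\zeta+\theta(\Omega-\zeta)$ for $0<\theta\le1$. After decreasing the $c_\rho$ slightly, we may assume that at most one side of $\Omega_\theta$ is at an integer level at any time. For small $\theta$, the levels of the sides round up to $k(\zeta)$.

Suppose that the rounded levels drop from $k+e_\rho$ to $k$ at time $\theta$. By Step 1, $\cH(k+e_\rho)\to\cH(k)$ is onto. Its kernel is the sum of the $\Phi^\rho_m$ over the lattice points on the $\rho$-th side of $\Omega_\theta$. For such an $m$, every $\zeta'$ in the segment $[\zeta,m)$ has $k(\zeta')\ge k+e_\rho$. So the maps $\cH_{\zeta'}\to\cH(k+e_\rho)$ commute with transport along the segment. Since $k(m)\ge k$, Step 2 shows that $\Phi_m(\zeta)$ maps bijectively to the summand $\Phi^\rho_m$ of the kernel. Induction on the drops proves (\ref{eq:morse}).

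Each element of $\cH_\zeta$ vanishes in $\cH(\lceil c\rceil)$ for large $\Omega$. Therefore $\cH_\zeta=\bigoplus_{m\in M}\Phi_m(\zeta)$.

\emph{Step 4: from $\cI$ to $S$.} Suppose also that $\cI$ is regular. Apply (\ref{eq:morse}) with $\zeta\in N^\circ$ and $c_\rho=h_\rho+\epsilon$ for small $\epsilon>0$. It shows that
\[
\cH_\zeta=\cI\oplus\bigoplus_{m\in N^\circ\cap M}\Phi_m(\zeta).
\]
So $\Psi=\cH/\cI$ defines a spectral divisor $S$. By Step 3 the canonical map $\tPsi\to\cH$ is bijective, so $\cI=\cI_S$.

To compare the filtrations, fix $a\in\cI$, $\rho$, $k$, and a generic $\zeta$ with $u_\rho(\zeta)>k$. Take $c_\rho=k$, and take the other sides of $\Omega$ very far away. Then $a\in\cI^\rho_k$ if and only if $a$ vanishes in $\cH(\lceil c\rceil)$. By (\ref{eq:morse}), this holds if and only if $a\in(\cI_S)^\rho_k$.

\emph{Step 5: from $S$ to $\cI$.} Let $S$ be a spectral divisor, and $\cI=\cI_S$. Apply (\ref{eq:quot}) to the wedge $V=\{u_\rho>k,\ u_\tau>l-1\}$, where $\tau=\rho\pm1$. The submodules $\cI^\rho_k$, $\cI^\rho_{k+1}$ and $\cI^\tau_l$ contain $\cI_S(V)$, and in the quotient they are sums of coordinate lines. So $\cI$ is polygonal, with the decomposition (\ref{eq:gr}).

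For $\zeta\in U$, the half-planes $\{u_\rho>k_\rho(\zeta)-1\}$ contain $\zeta$. The first equality in (\ref{eq:quot}), for these half-planes and for the intersections of consecutive ones, defines a map $\tPsi_\zeta\to\cH_\zeta$. It is an equivariant map of local systems, and it extends the natural map $\cI\to\cH_\zeta$.

Near $m$, it sends the line $\Phi_m$ of $\tPsi$ into the kernel of $\cH_{\zeta'}\to\cH_m$. The $\rho$-th component, for any $\rho$ with $u_\rho(\zeta')>u_\rho(m)$, shows that it does so bijectively. By Step 3, $\tPsi\cong\cH$. Now (\ref{eq:morse}) identifies $\cH(h^+)$ with $\tPsi/\tPsi(N^\circ)$. So $\cI$ is regular, and Step 4 returns $S$. Both constructions are functorial.
\end{proof}

\subsection{Division by \texorpdfstring{$P$}{P}}

Let $\cI$ be a filtered module. We call $P\in\bigcap_\rho\cI^\rho_{h_\rho}$ \emph{monic} if, for all $\rho,k,l$, the elements
\[
\chi^mP\quad\text{with}\quad u_\rho(m+\sigma_\rho)<k,\quad u_{\rho+1}(m+\sigma_\rho)<l
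\]
form a basis of $\cI/(\cI^\rho_k+\cI^{\rho+1}_l)$.

Suppose that $P$ is monic. The coordinates of $a\in\cI$ in these bases are compatible as $k,l$ grow. They define a formal series $\gamma_\rho(a)=\sum\gamma_\rho(a)_m\chi^m$, the expansion of $aP^{-1}$ at the corner $\sigma_\rho$. The map $\gamma_\rho$ is $A$-linear, and $\gamma_\rho(P)=1$. For $\tau\in\{\rho,\rho+1\}$,
\begin{equation}\label{eq:support}
a\in\cI^\tau_k\ \Longrightarrow\ \gamma_\rho(a)\text{ is supported on }\{u_\tau\ge k-h_\tau\}.
\end{equation}
In particular $AP$ is free, and $AP\cap\cI^\rho_k$ is spanned by the $\chi^mP$ with $u_\rho(m)\ge k-h_\rho$. Give $\overline\cI=\cI/AP$ the image filtrations. Then
\begin{equation}\label{eq:grbar}
\gr^\rho_{h_\rho}\overline\cI=\gr^\rho_{h_\rho}\cI\,/\,R[x_\rho^{\pm1}]P .
\end{equation}

The difference $\Delta_\rho=\gamma_\rho-\gamma_{\rho-1}$ is defined on $\overline\cI$. Being $A$-linear, it is determined by its constant term $j_\rho$, which vanishes on $\overline\cI^\rho_{h_\rho+1}$. Let $H^0$ and $H^1$ be the kernel and cokernel of $\overline\cI\to\bigoplus_\rho\overline\cI/\overline\cI^\rho_{h_\rho+1}$. Since $\sum\Delta_\rho=0$, the formula $(y_\rho)\mapsto\sum j_\rho(y_\rho)$ defines a map $j:H^1\to R$.

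\begin{lemma}\label{lem:ext}
Let $P$ be monic.
\begin{enumerate}
\item[(a)] The filtered module $\overline\cI$ and the map $j$ determine $(\cI,P)$, up to an isomorphism that induces the identity on $\overline\cI$.
\item[(b)] $\cI$ is regular if and only if $H^0=0$ and $j$ is injective.
\item[(c)] $\cI$ is polygonal if and only if, for each $\rho$, the coefficients of $1,x_\rho,\dots,x_\rho^{n_\rho-1}$ in $\Delta_\rho$ give a bijection $\gr^\rho_{h_\rho}\overline\cI\to R^{n_\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the tuples $(y,(s_\rho))$, where $y\in\overline\cI$, each $s_\rho$ is a series on whose support $u_\rho$ and $u_{\rho+1}$ are bounded below, and $s_\rho-s_{\rho-1}=\Delta_\rho y$. If $y=0$, the $s_\rho$ coincide, so they have finite support. Hence $a\mapsto(\bar a,(\gamma_\rho a))$ is a bijection from $\cI$ onto the set of these tuples. By (\ref{eq:support}), $a\in\cI^\rho_k$ if and only if $\bar a\in\overline\cI^\rho_k$ and $\gamma_\rho a$ is supported on $\{u_\rho\ge k-h_\rho\}$.

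(b) It suffices to show that
\[
0\to AP\to\cH(h^+)\to\bigoplus_\rho\overline\cI/\overline\cI^\rho_{h_\rho+1}\xrightarrow{\ \sum j_\rho\ }R
\]
is exact, and to compare it with $0\to AP\to\cI\to\overline\cI\to0$. Given $(y_\rho)$, choose lifts $a_\rho\in\cI$. Every lift of $y_\rho$ to $\cI/\cI^\rho_{h_\rho+1}$ is uniquely of the form $a_\rho+s_\rho P$, with $s_\rho\in A$ supported on $\{u_\rho\le0\}$. These lifts lie in $\cH(h^+)$ if and only if
\[
(s_{\rho+1}-s_\rho)_m=\gamma_\rho(a_\rho-a_{\rho+1})_m\qquad\text{whenever }u_\rho(m)\le0\text{ and }u_{\rho+1}(m)\le0 .
\]
Only finitely many right sides are nonzero. For $m\ne0$, the $\rho$ with $u_\rho(m)\le0$ form a nonempty proper cyclic interval, so the equations can be solved. For $m=0$ they can be solved if and only if the right sides sum to zero, that is, $\sum j_\rho(y_\rho)=0$. For each $m$ the solution is unique up to a common constant. This proves exactness.

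(c) By translation it is enough to consider $F=\gr^\rho_{h_\rho}\cI$. For $i\in\Z$, let $F^\pm_i\subset F$ be the image of $\cI^\rho_{h_\rho}\cap\cI^{\rho\pm1}_l$, where $l=u_{\rho\pm1}(\sigma_\rho+i\xi_\rho)$. Put $P_i=x_\rho^iP$. For any $l$, the quotient of $F$ by this image is
\[
(\cI^\rho_{h_\rho}+\cI^{\rho\pm1}_l)/(\cI^\rho_{h_\rho+1}+\cI^{\rho\pm1}_l).
\]
Since $P$ is monic, every $l$ gives one of the $F^\pm_i$. Moreover $F/F^+_{i+1}$ has basis $\{P_s\}_{s\le i}$, with coordinates given by $\gamma_\rho$, and $F/F^-_i$ has basis $\{P_s\}_{s>i-n_\rho}$, with coordinates given by $\gamma_{\rho-1}$.

The polygonal condition at $\rho$ is equivalent to $F=F^+_{i+1}\oplus F^-_i$ for all $i$. Indeed, in that case $F^+_i\cap F^-_i\cong F^+_i/F^+_{i+1}$ is a line, and $F$ is the direct sum of these lines because both filtrations are exhaustive. Multiplication by $x_\rho$ shifts $i$, so we may take $i=n_\rho-1$.

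The map $F\to F/F^+_{n_\rho}\oplus F/F^-_{n_\rho-1}$ is injective on the span of the $P_s$. The cokernel of this restriction is $R^{n_\rho}$, via the differences of the coordinates with $0\le s<n_\rho$. By (\ref{eq:grbar}), the map on $F$ is therefore bijective exactly when the map in the statement is.
\end{proof}

\begin{lemma}\label{lem:monic}
Let $\cI$ be polygonal and $P\in\bigcap_\rho\cI^\rho_{h_\rho}$. Then $P$ is monic if and only if, for each $\rho$, its component in $\Phi^\rho_{\sigma_\rho}$ is a basis.
\end{lemma}

\begin{proof}
If $P$ is monic, it is a basis of $F^+_0/F^+_1\cong\Phi^\rho_{\sigma_\rho}$, in the notation above. For the converse, order the $m$ with $u_\rho(m)<k$ and $u_{\rho+1}(m)<l$ lexicographically by $(-u_\rho,-u_{\rho+1})$. This is a well-ordering. It indexes an exhaustive increasing filtration of $\cI/(\cI^\rho_k+\cI^{\rho+1}_l)$ with quotients $\Phi^\rho_m$, and $\chi^{m-\sigma_\rho}P$ lifts a basis of the $m$-th quotient.
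\end{proof}

\section{Equations for \texorpdfstring{$Q_\bw$}{Qb}}\label{sec:equations}

Let $(S,P,\nu)$ be a divisor spectral datum. By Proposition~\ref{prop:divisor} and Lemma~\ref{lem:monic}, $P$ is monic. By (\ref{eq:grbar}), a choice of $\nu$ is the same as a structure of spectral module on $\cL=\overline{\cI}_S$ with $\cL^\rho_{n_\rho k}=(\overline{\cI}_S)^\rho_k$. Our normalization of $d$ gives $H^i=H^i(d(\ww))$. Lemma~\ref{lem:ext}(b) and (c) now show that
\begin{equation}\label{eq:base}
H^0(d(\ww))=0,\qquad j:H^1(d(\ww))\to R\ \text{ is bijective}.
\end{equation}

\subsection{The spectral transform}

\begin{lemma}\label{lem:IK}
For every weight, $P_K$ is monic, (\ref{eq:base}) holds, and $\cI_K$ is regular. Moreover $\cI_K$ is polygonal if and only if the weight is transverse.
\end{lemma}

\begin{proof}
We have $n_\rho h_\rho\le\lambda_\rho(\ww)<n_\rho(h_\rho+1)$. The first inequality and Lemma~\ref{lem:levels}(a) give $P_K\in(\cI_K)^\rho_{h_\rho}$. By Lemma~\ref{lem:green}, $\cI_K=AP_K+(\cI_K)^\rho_k+(\cI_K)^{\rho+1}_l$ for all $k,l$. So the elements in the definition of monic span the quotient.

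The map $x\mapsto\sum_m(G_\rho x)(\ww+m)\chi^m$ is defined on $\cI_K$, and it sends $\chi^mP_K$ to $\chi^m$. It satisfies (\ref{eq:support}), because $\lambda_\tau(\ww+m)\ge n_\tau k$ forces $u_\tau(m)\ge k-h_\tau$. So those elements are independent, and this map is $\gamma_\rho$. In particular $j_\rho=j_\rho^\ww$.

Take a face $f$ at $\ww$, and let $\alpha$ turn around that corner. Proposition~\ref{prop:nonspecial} and (\ref{eq:les}) give $H^0(d(\ww))=0$ and $H^1(d(\ww))\cong\gr_\alpha$. With Lemma~\ref{lem:gr}, this proves (\ref{eq:base}). So $\cI_K$ is regular by Lemma~\ref{lem:ext}(b).

Finally, the $[\bw_k]$ in Definition~\ref{def:transverse} form a basis of $\gr^\rho_{h_\rho}\overline\cI_K$, by Lemma~\ref{lem:gr}. Up to scaling its columns by powers of $t$, the matrix in that definition represents the map in Lemma~\ref{lem:ext}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
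By Lemma~\ref{lem:IK} and Proposition~\ref{prop:divisor}, $\cI_K$ has the form $\cI_S$ if and only if the weight is transverse. In that case $P_K$ and the filtrations of $\cL_K$ define $P$ and $\nu$, by Lemma~\ref{lem:monic}. The datum is unique, since every filtered isomorphism $\cI_S\cong\cI_{S'}$ comes from an isomorphism $S\cong S'$. By Theorem~\ref{thm:module}, it is nonspecial and determines the gauge class.

Conversely, let $(S,P,\nu)$ be nonspecial. Theorem~\ref{thm:module} gives a weight with $\cL_K\cong\cL$. Both $(\cI_S,P)$ and $(\cI_K,P_K)$ give bijections $j:H^1(d(\ww))\to R$. These differ by right multiplication by a unit. A gauge transformation at $\ww$ replaces $P_K$ by $cP_K$ and $j$ by $jc^{-1}$, and it does not change $\cL_K$. So we can make the two maps equal. Then $(\cI_K,P_K)\cong(\cI_S,P)$ by Lemma~\ref{lem:ext}(a).
\end{proof}

\begin{proposition}\label{prop:exist}
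For $R=\C$ and every $t\in\C^\times$, a generic weight is transverse. Every small polygon $N_\bw$ contains a lattice point.
\end{proposition}

\begin{proof}
First let $t=1$. A general $P$ with Newton polygon $N$ defines a smooth curve $\mathcal C$ of genus $g$ in the toric surface of $N$, meeting the boundary transversally. Let $S$ consist of $g$ general points of $\mathcal C$. It is a spectral divisor, because the interior monomials give a basis of the holomorphic differentials on $\mathcal C$. Choose any $\nu$.

Then $\cL$ is the module of sections of $\mathcal O_{\mathcal C}(-S)$ over $(\C^\times)^2$, filtered by orders of vanishing at infinity. So $H^i(d)=H^i(\mathcal C,\mathcal O(-S-D))$, for a divisor $D$ of degree $|d|$ that does not depend on $S$. For a face $f$,
\[
|d(f)|=\sum_\rho n_\rho(h_\rho+1)-1=-2\operatorname{Area}(N)+|Z|-1=1-2g .
\]
Thus the line bundle is a general one of degree $g-1$, and the datum is nonspecial. Part 1 of Theorem~\ref{thm:main} provides a transverse weight. Its $Q_\bw$ is a nonzero Laurent polynomial with $u_\rho\ge k_\rho$ on its support for all $\rho$, so $N_\bw\cap M\ne\emptyset$.

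Now let $t$ be arbitrary, and fix $\rho$. The $\rho$-th matrix in Definition~\ref{def:transverse} involves only edges with both ends in the band $n_\rho h_\rho\le\lambda_\rho<n_\rho(h_\rho+1)$. The lifts to this band of a vertex or an edge of $\Gamma$ form at most one $\Z\xi_\rho$-orbit. Use the bases $x_\rho^i[{\rm v}]$, with one vertex ${\rm v}$ from each orbit. In these bases all lifts of $e$ in the band have the same weight $t^{c(e)}wt(e)$, where the integer $c(e)$ does not depend on $wt$.

So, up to scaling rows and columns, the matrix is the one for flux $1$ and the weight $t^{c(e)}wt(e)$. Its determinant is therefore a nonzero Laurent polynomial in $wt$.
\end{proof}

\subsection{Solutions of the system \texorpdfstring{$\mathbb V_\bw$}{Vb}}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
The solutions of $\mathbb V_\bw$ are the elements of $\bigcap_\rho(\cI_S)^\rho_{k_\rho}$ whose image in $\cL$ lies in $H^0(d(\bw))$. By Lemma~\ref{lem:gr} and the proof of Theorem~\ref{thm:module}, $Q_\bw$ is a solution, and its image is a basis of this line. This proves the claim modulo $AP$.

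Suppose that a nonzero element of $AP$ is a solution. By (\ref{eq:support}), some $m\in M$ has $u_\rho(m)+h_\rho\ge k_\rho$ for all $\rho$. Then $d_\rho(\ww+m)\ge n_\rho(k_\rho+1)>\lambda_\rho(\bw)$. So $d_\rho(\ww+m)\ge d_\rho(\bw)$, with strict inequality for the $\deg\bw$ indices $\rho$ with $\lambda_\rho(\bw)\in\Z$. Summing over $\rho$ and using Lemma~\ref{lem:levels}(c) gives $\deg\bw\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
For a nonspecial datum, the good solutions are those whose image is a basis of $H^0(d(\bw))$, and $Q_\bw$ is one of them. So part 1 follows from Theorem~\ref{thm:module}.

For part 2, consider any datum and any face $f$. Let $d'$ be the coordinatewise maximum of $d(f)$ and $d(\ww)$. By (\ref{eq:base}) and (\ref{eq:les}), $H^0(d')=0$, and $H^1(d')$ is free of rank $1+|d'|-|d(\ww)|=|d'|-|d(f)|$. In the exact sequence
\begin{equation}\label{eq:square}
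0\to H^0(d(f))\to\bigoplus_\rho\cL^\rho_{d_\rho(f)}/\cL^\rho_{d'_\rho}\to H^1(d')\to H^1(d(f))\to0,
\end{equation}
the two middle terms are therefore free of the same rank. If good solutions exist, then $H^1(d(f))=0$ by Lemma~\ref{lem:H1}. Stable finiteness gives $H^0(d(f))=0$.
\end{proof}

\subsection{Birationality}

\begin{proof}[Proof of Corollary~\ref{cor:bir}]
Let $R=\Mat_n(\C)$. Consider the data with $\Phi=R$ whose flags come from factorizations (\ref{eq:casimirs}), normalized by $c_0=1$.

Since $S$ is a spectral divisor, the coefficients of $P$ on the boundary of $N$ can be chosen freely, and they determine $P$. The edge polynomials agree at $\sigma_\rho$ exactly when $c_{\rho+1}=c_\rho C_{\rho,n_\rho}\cdots C_{\rho,1}\epsilon_\rho$. Here $\epsilon_\rho$ is a fixed signed monomial in $t$ and $\mu$, coming from the normalization of (\ref{eq:gr}). These equations determine the $c_\rho$ and leave one relation, which can be solved for one Casimir.

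So these data form an open subset $\mathcal S$ of $\cN_t(ng,n)\times\GL_n(\C)^{|Z|-1}$. By Proposition~\ref{prop:irr}, this product is irreducible of dimension $n^2(2g+|Z|-1)$. By (Z3), $\mathcal X\cong\GL_n(\C)^{2g+|Z|-1}$ has the same dimension.

The nonspecial locus in $\mathcal S$ is open. To see this, take the universal datum over $\Mat_n(\mathcal O)$, where $\mathcal O$ is the ring of functions on an affine open subset of $\mathcal S$. The modules $\cI_S$ and $(\cI_S)^\rho_k$ are kernels of split surjections, so they commute with specialization. Hence so do the cokernels $H^1(d(f))$. By (\ref{eq:square}), these are finitely generated, and their vanishing is equivalent to nonspeciality. Only finitely many faces need to be checked, by periodicity.

The locus is also nonempty. By Proposition~\ref{prop:exist} there is a nonspecial datum over $\C$ with flux $t$. Its flags come from factorizations, and we can extend scalars to $R$.

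Solving the systems $\mathbb V_\bw$ and using (\ref{eq:wedge}), with the gauge at $\ww$ fixed by $P_K=P$, defines a rational map $\mathcal S\dashrightarrow\mathcal X$. If two nonspecial points have the same image, there is an isomorphism of their data that takes $P$ to $P$. It is the identity on $\Phi$, since $c_0=1$. A flag determines its Casimirs, so the two points coincide. Finally, a generically injective rational map between irreducible complex varieties of the same dimension is birational.
\end{proof}

\appendix
\section{The moduli space of divisors}\label{app}

\begin{proposition}\label{prop:irr}
For every $t\in\C^\times$, the variety $\cN_t(k,n)$ is smooth and irreducible of dimension $2kn$.
\end{proposition}

\begin{proof}
Suppose that a matrix $\Theta$ annihilates the image of the differential of $XY-tYX-\iota\pi'$ under the trace pairing. Then $\Theta X=tX\Theta$, $Y\Theta=t\Theta Y$ and $\Theta\iota=0$. So $\ker\Theta$ is invariant under $X,Y$ and contains the image of $\iota$, which gives $\Theta=0$. The group $\GL_k(\C)$ acts freely. Hence the $\cN_t$ form a smooth family $\cN\to\C^\times$ of relative dimension $2kn$.

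The generation condition is stability for the determinant character, or its inverse \cite[Chapter 3]{Nak}. So $\cN$ is projective over the affine quotient. Let $\C^\times$ scale all four matrices. This grades the ring of functions on the affine quotient nonnegatively, with degree zero part $\C[t^{\pm1}]$. Therefore every orbit in $\cN$ has a limit at $0$, and the fixed locus is smooth and proper over the $t$-line.

By the Bia\l ynicki-Birula decomposition \cite{BB}, the connected components of $\cN_t$ correspond to the components of its fixed locus that have no negative tangent weights. The number of these does not depend on $t$. It equals $1$ for $t=1$, because Nakajima quiver varieties are connected \cite{CB}.
\end{proof}

\begin{thebibliography}{STWZ}
\small
\bibitem[BB]{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).
\bibitem[BBG]{BBG} T. Berggren, A. Borodin, T. George, \emph{Tau functions in the dimer model}, arXiv:2612.18992.
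\bibitem[BC]{BC} Yu. Berest, O. Chalykh, \emph{$A_\infty$-modules and Calogero--Moser spaces}, J. Reine Angew. Math. 607 (2007).
\bibitem[BCdT]{BCdT} C. Boutillier, D. Cimasoni, B. de Tili\`ere, \emph{Minimal bipartite dimers and higher genus Harnack curves}, arXiv:2112.12622.
\bibitem[Bea]{Beau} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000).
\bibitem[BGM]{BGM} M. Bershtein, P. Gavrylenko, A. Marshakov, \emph{Cluster integrable systems, $q$-Painlev\'e equations and their quantization}, J. High Energy Phys. (2018).
\bibitem[BRT]{BRT} Yu. Berest, A. Ramadoss, X. Tang, \emph{The Picard group of a noncommutative algebraic torus}, arXiv:1010.3779.
\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).
\bibitem[CF]{CF} O. Chalykh, M. Fairon, \emph{Multiplicative quiver varieties and generalised Ruijsenaars--Schneider models}, arXiv:1704.05814.
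\bibitem[Foc]{Fock} V. V. Fock, \emph{Inverse spectral problem for GK integrable system}, arXiv:1503.00289.
\bibitem[GGK]{GGK} T. George, A. B. Goncharov, R. Kenyon, \emph{The inverse spectral map for dimers}, arXiv:2207.10146.
\bibitem[GKe]{GK} A. B. Goncharov, R. Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem[GKo]{GKo} A. Goncharov, M. Kontsevich, \emph{Spectral description of non-commutative local systems on surfaces and non-commutative cluster varieties}, arXiv:2108.04168.
\bibitem[GMV]{GMV} S. Gelfand, R. MacPherson, K. Vilonen, \emph{Perverse sheaves and quivers}, Duke Math. J. 83 (1996).
\bibitem[Gul]{Gul} D. R. Gulotta, \emph{Properly ordered dimers, $R$-charges, and an efficient inverse algorithm}, J. High Energy Phys. (2008).
\bibitem[IU]{IU} A. Ishii, K. Ueda, \emph{Dimer models and the special McKay correspondence}, Geom. Topol. 19 (2015).
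\bibitem[KO]{KO} R. Kenyon, A. Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. 131 (2006).
\bibitem[Nak]{Nak} H. Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Amer. Math. Soc., 1999.
\bibitem[Oko]{Oko} A. Okounkov, \emph{Noncommutative geometry of random surfaces}, arXiv:0907.2322.
\bibitem[OR]{OR} A. Okounkov, E. Rains, \emph{Noncommutative geometry and Painlev\'e equations}, arXiv:1404.5938.
\bibitem[Rai]{Rains} E. M. Rains, \emph{The noncommutative geometry of elliptic difference equations}, arXiv:1607.08876.
\bibitem[STWZ]{STWZ} V. Shende, D. Treumann, H. Williams, E. Zaslow, \emph{Cluster varieties from Legendrian knots}, Duke Math. J. 168 (2019).
\bibitem[TWZ]{TWZ} D. Treumann, H. Williams, E. Zaslow, \emph{Kasteleyn operators from mirror symmetry}, Selecta Math. 25 (2019).
\end{thebibliography}

\end{document}
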